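\documentclass{elsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}
\title{Scaling in Saddle-Node Bifurcation Cascades of Large Basic Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a saddle-node bifurcation cascade of the logistic equation, the quotient of the lengths of the windows of periods $q2^n$ and $q2^{n+1}$ tends to Feigenbaum's $\delta$. We study how it depends on the basic period $q$. Its logarithm differs from $\log\delta$ by at most $Cq\theta^n$, with $\theta<1$, and the factor $q$ is optimal at every step. At a fixed step, as $q\to\infty$, Feigenbaum's law fails for almost all windows and a lognormal law replaces it. The main tool is an asymptotic formula for the length of almost every window. It also gives the limit distribution of the length of a period-$q$ window in closed form.
\end{abstract}

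\begin{keyword}
Saddle-node bifurcation cascade. Length of windows. Band-merging points. Bifurcation rigidity. Limit laws.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The logistic equation
\begin{equation}
x_{k+1}=rx_k(1-x_k),\qquad 1\le r\le4,\label{log}
\end{equation}
has about $2^{q-1}/q$ windows of period $q$, and nearly all of them are born in a saddle-node bifurcation. San-Mart\'{\i}n \cite{SM} pointed out that each of these starts a cascade of windows of periods $q,2q,4q,\dots$, and called $q$ its basic period. He argued that the births, Myrberg-Feigenbaum points and deaths of these windows follow Feigenbaum's relation \cite{F}. He concluded that their lengths satisfy, for large $n$,
\begin{equation}
L_n/L_{n+1}=\delta=4.669\dots\label{law}
\end{equation}

For one fixed cascade, and read as a limit, Eq.~(\ref{law}) is a theorem of renormalization theory. The mechanism goes back to Collet, Eckmann and Lanford \cite{CEL}, and Ketoja and Kurkij\"arvi \cite{KK86} applied it to windows. Lyubich's Self-Similarity Theorem \cite{L99} gives a complete proof. Later work has enlarged the classes of maps and of combinatorics \cite{L02,FMP,AL,GY,DL}.

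In these scaling laws the window is fixed before the limit is taken. However, the $n$-th step contains infinitely many windows, and all but finitely many are much shorter than the error with which the laws locate their endpoints. Lengths are known along special sequences of windows tending to a Misiurewicz point, by Eckmann and Epstein \cite{EE}, and there the rates are not universal (see also \cite{KK94}). Yorke et al.\ \cite{Y} and Hunt et al.\ \cite{H99} argued that a typical long-period window is nearly a linear copy of the whole diagram. This is the bifurcation rigidity principle, and Lyubich \cite{L02} proved that renormalizations of high type are indeed close to the quadratic family. The resulting estimate of the length \cite{Y,HO} involves derivatives along the supercycle of the window, which are themselves unknown. To our knowledge, neither the length of a typical window nor its scaling along a cascade has been determined.

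We determine both. We also give an exponentially large range of basic periods in which Eq.~(\ref{law}) holds for all cascades at once.

The plan is the following. Section 2 states the results. Section 3 proves the uniform version of Feigenbaum's formula. Section 4 studies the maps at the band-merging points, near which most windows lie, and section 5 studies their symbolic sequences. Section 6 contains the central computation, the length of a window. Section 7 derives the limit laws and treats cascades inside non-canonical windows.

\section{Results}

The change $x\mapsto r(\frac12-x)$ turns Eq.~(\ref{log}) into
\[
f_r(x)=x^2+c(r),\qquad c(r)=r(2-r)/4 .
\]
Each $r$ at which $0$ has exact period $q$ (a supercycle) is the centre of a period-$q$ window $W$. The tuning of Douady and Hubbard \cite{DH} is an increasing homeomorphism $\tau_W:[1,4]\to W$. For $\rho>1$ the map $f^q_{\tau_W(\rho)}$ has a quadratic-like restriction around $0$ which is hybrid equivalent to $f_\rho$. The values $\rho=1,2,3,r_\infty,4$ give the birth, centre, first doubling, Myrberg-Feigenbaum point and death of $W$. Here $r_\infty$ is the Myrberg-Feigenbaum point of the canonical window $[1,4]$.

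Let $\tau$ be the tuning of the period-2 window. The cascade of $W$ consists of the windows $W_n=\tau^n(W)$, of period $q2^n$. We write $L_n$ for the length of $W_n$ and $r_n$ for its centre.

A centre is determined by the signs of its critical orbit \cite{MT}. The number of period-$q$ windows is \cite{MSS,B}
\begin{equation}
N_q=2^{q-1}/q+O(2^{q/2}),\label{count}
\end{equation}
and only $O(2^{q/2})$ of them are born by period doubling. A \emph{random} window is chosen uniformly among these $N_q$. \emph{Almost all} means a proportion tending to $1$ as $q\to\infty$. Convergence in distribution is written $\Rightarrow$.

\medskip\noindent\textbf{Theorem 1}.- \emph{There are $C>0$ and $\theta<1$ such that, for every $q$, every period-$q$ window and every $n\ge0$,}
\begin{equation}
\left|\log\frac{L_n}{\delta L_{n+1}}\right|\le Cq\theta^n .\label{unif}
\end{equation}
\emph{For every $n$ there is $\varepsilon_n>0$ such that, for all large $q$, the left side is at least $\varepsilon_nq$ for some period-$q$ window.}

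\medskip
Thus Eq.~(\ref{law}) holds in the limit, uniformly over all basic periods $q=o(\theta^{-n})$. In the opposite regime its failure is the rule.

\medskip\noindent\textbf{Theorem 2}.- \emph{For every $n\ge0$ there are $m_n\in\mathbb R$ and $\sigma_n>0$ such that, for a random period-$q$ window,}
\[
\frac{\log(L_n/L_{n+1})-m_nq}{\sigma_n\sqrt q}\Rightarrow N(0,1)\qquad(q\to\infty).
\]
\emph{In particular, for almost all windows $L_n/L_{n+1}$ lies outside any given compact subset of $(0,\infty)$. Moreover $m_0>0$ and $|m_n|\le C\theta^n$.}

\medskip
To give the lengths themselves, let $b_n=\tau^n(4)$ be the $n$-th band-merging point, so that $b_0=4$. The central band of $f_{b_n}$ of period $2^n$ has endpoints $\pm\beta_n$, where $\beta_n$ is fixed by $f_{b_n}^{2^n}$. The map
\[
G_n(x)=f_{b_n}^{2^n}(\beta_nx)/\beta_n
\]
is even and unimodal on $[-1,1]$, with $G_n(0)=-1$ and $G_n(\pm1)=1$. For each word of signs $w=w_1\dots w_q$ it has a unique orbit $y_1,\dots,y_q,y_{q+1}=y_1$ in which $y_i$ has sign $w_i$. Put
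\[
M_n(w)=\prod_{i=1}^q|G_n'(y_i)|,\qquad \Pi_n(w)=\prod_{i=2}^q\frac{1+y_i}{y_i-y_1}.
\]
The second product is used only when $y_1$ is smaller than all the other $y_i$.

We attach two words to each period-$q$ window. For $i<q$, the letter $w_i$ is the sign of $f^i(0)$ at the centre. The letter $w_q$ is either sign.

\medskip\noindent\textbf{Theorem 3}.- \emph{For every $n\ge0$ there is $\gamma>0$ such that almost all period-$q$ windows satisfy, for either attached word $w$,}
\begin{equation}
L_n=9\,(b_n-r_n)\,\frac{\Pi_n(w)}{M_n(w)^2}\,\bigl(1+O(q^{-\gamma})\bigr).\label{length}
\end{equation}
\emph{They also satisfy, uniformly in $\rho\in[1,4]$,}
\begin{equation}
\frac{\tau_{W_n}(\rho)-\tau_{W_n}(1)}{L_n}=\frac{(\rho-1)^2}{9}+O(e^{-\gamma q}).\label{rigid}
\end{equation}

\medskip
Eq.~(\ref{rigid}) is bifurcation rigidity for almost all windows, with an exponentially small error. At $\rho=3$ it gives the ratio $9/4$ of \cite{Y}. For $n=0$ we have $G_0(x)=2x^2-1$ and $M_0=2^q$, and the distribution of the length is explicit.

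\medskip\noindent\textbf{Theorem 4}.- \emph{Let $E_1<E_2<\cdots$ be a Poisson process of rate $1$ on $(0,\infty)$, and let}
\[
X=E_1^2\prod_{k\ge2}\frac{E_k^2}{E_k^2-E_1^2}.
\]
\emph{The centre and length of a random period-$q$ window satisfy}
\[
\bigl(q^2(4-r_0),\;q^24^qL_0\bigr)\Rightarrow\bigl(\pi^2E_1^2,\;9\pi^2X\bigr).
\]
\emph{For $-\frac12<p<\frac12$,}
\[
\mathbb E X^p=\Gamma(1+2p)\left(\frac{\Gamma(\frac12-p)}{\sqrt\pi\,\Gamma(1-p)}\right)^{1+2p}.
\]

\section{Uniform version of Feigenbaum's formulas}

\subsection{Results taken from renormalization theory}

Let $R$ be the doubling operator on quadratic-like germs and $f_*$ its fixed point. We use the following results of Lyubich \cite[Sections 4--7]{L99}. There are an integer $p\ge1$ and a complex Banach space of holomorphic maps containing $f_*$ for which (a)--(c) hold.

(a) $R^p$ is holomorphic near $f_*$, and $f_*$ is a hyperbolic fixed point. Its unstable manifold has dimension one and eigenvalue $\delta^p$. Its stable manifold is the hybrid class of $f_{r_\infty}$.

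(b) Near $f_*$, the hybrid classes of the maps $f_\rho$ are disjoint complex hypersurfaces. They form a lamination and depend continuously on $\rho$.

(c) $R^{pk}f_{r_\infty}\to f_*$. For large $k$, the holomorphic curve $r\mapsto R^{pk}f_r$ is transverse to the stable manifold at $r_\infty$.

(d) The intervals $\tau^n[1,4]$ shrink to $r_\infty$. For some $\kappa>0$,
\[
\tau(r)-r_\infty=\delta^{-1}(r-r_\infty)+O(|r-r_\infty|^{1+\kappa}).
\]

By (d), $\delta^n|\tau^n(\rho)-r_\infty|\le C|\rho-r_\infty|$, the limit
\[
H(\rho)=\lim_{n\to\infty}\delta^n(\tau^n(\rho)-r_\infty)
\]
exists, and $H(\tau(\rho))=H(\rho)/\delta$. This is the generalized Feigenbaum relation of \cite{SM} for a single object $\rho$.

\subsection{Pairs of objects}

For a length we need the distance between two objects with a small \emph{relative} error. We move them holomorphically. This is the idea behind Lyubich's bound on the dilatation of the holonomy between nearby transversals \cite{L99,L02}.

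\medskip\noindent\textbf{Proposition 1}.- \emph{There are $C$, $n_1$ and $\theta<1$ with the following property. For $\rho\ne\rho'$ in $[1,4]$, let $\ell=|H(\rho)-H(\rho')|$ and $\ell_n=\delta^n|\tau^n(\rho)-\tau^n(\rho')|$. Then $\ell>0$ and}
\[
|\log(\ell_n/\ell)|\le C\theta^n(1+|\log\ell|)\qquad(n\ge n_1).
\]

\noindent Proof.

i) Choose holomorphic coordinates $(\xi,\eta)$ at $f_*$ in which the stable manifold is $\xi=0$, the unstable manifold is $\eta=0$, and $R^p(\xi,0)=(\delta^p\xi,0)$. In a small box, with an adapted norm,
\[
R^p(\xi,\eta)=\bigl(\delta^p\xi e^{U(\xi,\eta)},V(\xi,\eta)\bigr),\qquad |U|\le C\|\eta\|,\quad\|V\|\le\theta\|\eta\|,
\]
where $\delta^{-p}<\theta<1$. Fix a large $k_0$ and put $(\xi_k(r),\eta_k(r))=R^{p(k_0+k)}f_r$. While the orbit stays in the box, $\|\eta_k\|\le C\theta^k$ and
\[
\xi_k(r)=\delta^{pk}\xi_0(r)\exp\sum_{j<k}U_j(r),\qquad U_j=U(\xi_j,\eta_j)=O(\theta^j).
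\]
Since $\xi_0(r_\infty)=0$, there is $\varepsilon>0$ such that the orbit stays in the box up to time $k$ for all complex $r$ with $|r-r_\infty|<2\varepsilon\delta^{-pk}$. On this disc the Schwarz lemma gives
\[
|U_j(r)-U_j(r_\infty)|\le C\theta^j\delta^{-p(k-j)}.
\]
Write $r=r_\infty+\delta^{-pk}z$ and regard $\xi_k,\eta_k$ as functions of $z$. Summing over $j$ we get, for $|z|\le\varepsilon$,
\[
\xi_k=Az+e_k(z),\qquad |e_k(z)|+\|\eta_k(z)\|\le C\theta^k .
\]
Here $A=\xi_0'(r_\infty)\exp\sum_{j\ge0}U_j(r_\infty)$, which is not zero by (c).

ii) Let $\rho$ be close to $r_\infty$. By (b), its hybrid class meets the box in a holomorphic graph $\xi=h_\rho(\eta)$ with $|h_\rho|<|A|\varepsilon/2$. Take a small constant $\varepsilon'$ and a complex $\zeta$ with $|\zeta|<\varepsilon'\theta^{-k}$. By Rouch\'e's theorem, the equation
\[
Az+\zeta e_k(z)=h_\rho(\zeta\eta_k(z))
\]
has exactly one solution $z_k(\zeta,\rho)$ in $|z|<\varepsilon$, and it is holomorphic in $\zeta$. Different values of $\rho$ give different solutions, because the graphs are disjoint.

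The number $\delta^{pk}(\tau^{p(k_0+k)}(\rho)-r_\infty)$ has modulus less than $\varepsilon$ by (d), and it solves the equation for $\zeta=1$. So for large $k$ it equals $z_k(1,\rho)$. Also $z_k(0,\rho)=h_\rho(0)/A$ does not depend on $k$. Letting $k\to\infty$ shows that $z_k(0,\rho)=\delta^{-pk_0}H(\rho)$.

iii) The function
\[
Y(\zeta)=\log\frac{2\varepsilon}{|z_k(\zeta,\rho)-z_k(\zeta,\rho')|}
\]
is positive and harmonic for $|\zeta|<\varepsilon'\theta^{-k}$. For large $k$, Harnack's inequality gives $|Y(1)-Y(0)|\le C\theta^kY(0)$. This is the assertion when $n=p(k_0+k)$ and $\rho,\rho'$ are near $r_\infty$.

iv) Choose $N$ so that $\tau^N[1,4]$ is near enough to $r_\infty$. Write any large $n$ as $N+i+p(k_0+k)$ with $0\le i<p$, and apply iii) to $\tau^{N+i}(\rho)$ and $\tau^{N+i}(\rho')$. Since $H\circ\tau=H/\delta$, the assertion follows with $\theta^{1/p}$ in place of $\theta$. $\Box$

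\subsection{Windows}

A window of period $Q$ has length at least $16^{-Q}/3$. Indeed, let $c_0$ be the value of $c$ at its centre. For $c\in[-2,\frac14]$ and $|x|\le4^{-Q}$ we have
\[
|f^Q(0)|\le4^Q|c-c_0|,\qquad |(f^Q)'(x)|\le2|x|4^{Q-1}\le\tfrac12 .
\]
If $|c-c_0|\le16^{-Q}/2$, then $f^Q$ contracts $[-4^{-Q},4^{-Q}]$ into itself, so the attracting cycle persists. Finally, $|c'(r)|\le\frac32$.

Apply Proposition 1 to the endpoints of a period-$q$ window. Fix $n_2\ge n_1$ with $C\theta^{n_2}\le\frac12$. The bound just proved, with $Q=q2^{n_2}$, gives
\[
1+|\log\ell|\le2(1+|\log\ell_{n_2}|)\le C'q .
\]
Since $L_n/(\delta L_{n+1})=\ell_n/\ell_{n+1}$, Eq.~(\ref{unif}) follows for $n\ge n_2$. For $n<n_2$ it follows from $16^{-q2^n}/3\le L_n\le3$, after enlarging $C$.

\section{The maps at the band-merging points}

From now on $n$ is fixed and $G=G_n$. The positive constants $C$ and $\gamma$ depend only on $n$ and may change from line to line.

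\subsection{Expansion}

For $r$ near $b_n$, continue the repelling point $\beta_n$ and rescale $f_r^{2^n}$ by it. The critical value of the rescaled map is $-1+t(r)$. Transversality at Misiurewicz parameters \cite{DH,Orsay} says that $t'(b_n)\ne0$. We may therefore use $t$ as the parameter, and $t>0$ corresponds to $r<b_n$. We obtain a holomorphic family
\[
F_t(x)=g_t(x^2),\qquad F_0=G,\quad F_t(0)=-1+t,\quad F_t(\pm1)=1,
\]
with $g_t'>0$ on $[0,1]$ for small real $t$.

Define the angle $\hat x\in[0,\pi]$ of a point by $x=-\cos\hat x$. In this coordinate $G$ becomes a map $T$ with two monotone branches onto $[0,\pi]$. We have $|T'(\hat x)|=e^{\varphi(x)}$, where
\begin{equation}
e^{2\varphi(x)}=\frac{G'(x)^2(1-x^2)}{1-G(x)^2}.\label{phi}
\end{equation}
On $[-1,1]$, the numerator and denominator both have a double zero at $0$, simple zeros at $\pm1$, and no other zeros. Thus $\varphi$ is analytic, and $e^{2\varphi(0)}=2g_0'(0)$. For every word other than $+\dots+$, telescoping gives
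\begin{equation}
\log M_n(w)=\sum_{i=1}^q\varphi(y_i).\label{birk}
\end{equation}

The critical point of $f_{b_n}$ is strictly preperiodic, so this map uniformly expands its orbifold metric on the Julia set \cite[\S19]{M}. The postcritical set meets the central band only at its endpoints. On that band the metric is therefore comparable to $|d\hat x|$. Hence there is $\lambda>1$ with
\begin{equation}
|(T^k)'|\ge C^{-1}\lambda^k\qquad(k\ge1).\label{exp}
\end{equation}

Eq.~(\ref{exp}) has two standard consequences. First, an increasing homeomorphism $h:[0,1]\to[-1,1]$ conjugates the tent map $v\mapsto|2v-1|$ to $G$. Second, $\varphi$ is a H\"older function $\Phi_n$ of the itinerary in $\{+,-\}^{\mathbb N}$. Write $S_q\Phi_n(w)$ for the sum in Eq.~(\ref{birk}). By bounded distortion, $e^{-S_q\Phi_n(w)}$ is comparable to the length of the interval of angles whose itinerary begins with $w$. Therefore
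\begin{equation}
C^{-1}\le\sum_{w\in\{+,-\}^q}e^{-S_q\Phi_n(w)}\le C.\label{press}
\end{equation}

\subsection{The multiplier at the end of the band}

Put $\mu=G'(1)$ and $\nu=\log_2\mu$. A typical window will lie at a distance of order $q^{-\nu}$ from $b_n$, and errors of that size will be added up $q$ times. So we need $\nu>1$. We prove it with Pick functions, whose use in this subject is due to Epstein \cite{E}.

\medskip\noindent\textbf{Lemma 1}.- \emph{For every $n$, $\mu>(36/25)^2>2$.}

\medskip\noindent Proof. For $n=0$ we have $\mu=4$, so let $n\ge1$. For $0\le k\le n$ put $f_{(k)}=f_{b_n}^{2^k}$ and $d_k=|f_{(k)}(0)|$. Let $I_k$ be the central restrictive interval of period $2^k$.

The signs $\epsilon_k$ of $f_{(k)}(0)$ alternate. For $k<n$, the interval $I_{k+1}$ is bounded by the orientation-reversing fixed point of $f_{(k)}$ and its negative. That fixed point has sign $\epsilon_k$, and its modulus lies in $[d_{k+1},d_k)$. For $k=n-1$ its modulus is $d_n$.

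i) Define $\psi_k$ by $\psi_k(f_{(k)}(x))=x^2$ on $I_k$. Then
\[
\psi_0(y)=y-c(b_n),\qquad\psi_{k+1}=\psi_k\circ(\epsilon_k\sqrt{\psi_k}).
\]
We claim that $\psi_k$ extends analytically and monotonically to $J_k=\epsilon_k\cdot(-d_{k-1},d_{k-2})$, where $d_{-1}=d_{-2}=\infty$.

Assume this up to $k$. On $J_{k+1}=\epsilon_k\cdot(-d_{k-1},d_k)$ the function $\psi_k$ is positive, so it suffices to check that $\psi_k<d_{k-2}^2$ there. For $k\le1$ there is nothing to check. For $k\ge2$ the supremum is the limit at $f_{(k-1)}(0)$, which equals $\psi_{k-1}(0)$. This is the square of a point of $I_{k-1}$, so it is less than $d_{k-2}^2$.

The recursion also shows that $\psi_k$ or $-\psi_k$ maps the upper half-plane into itself.

ii) Let $\psi$ be an increasing function of this kind on an interval $J$, and let $y_0\in J$. Then
\[
Q_{y_0}(y)=\left|\frac{y-y_0}{\psi(y)-\psi(y_0)}\right|
\]
is concave on $J$. Indeed, $-1/(\psi-\psi(y_0))$ preserves the upper half-plane. Its Nevanlinna representation has a linear coefficient $B\ge0$ and a measure $\omega$ whose only mass in $J$ is at $y_0$. Multiplying by $y_0-y$ and differentiating twice gives
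\[
Q_{y_0}''(y)=-2B-2\int_{\mathbb R\setminus J}\frac{\xi-y_0}{(\xi-y)^3}\,d\omega(\xi)\le0 .
\]
The same holds for decreasing $\psi$, by a change of sign.

iii) Let $k<n$ and suppose that $d_{k-2}\ge2d_k$. Rescale so that $f_{(k)}(0)=1$, and call the rescaled function $\psi$. It is defined on $(-1,2)$. Let $\alpha\in(0,1)$ be the fixed point, and let $\kappa=d_{k+1}/d_k\le\alpha$. Then
\[
\psi(1)=0,\qquad\psi(\alpha)=\alpha^2,\qquad\psi(-\kappa)=1 .
\]
As $Q_1$ is positive and concave, $Q_1(y)/(2-y)$ is nondecreasing. Comparing $y=\alpha$ with $y=-\kappa$ gives
\begin{equation}
\frac{1-\alpha}{\alpha^2(2-\alpha)}\ge\frac{1+\kappa}{2+\kappa}>\frac12 .\label{alpha}
\end{equation}
The left side is decreasing in $\alpha$ and is less than $\frac12$ at $\alpha=0.7$. Hence $d_{k+1}<0.7\,d_k$. The supposition holds for $k=0,1$, and $0.7^2<\frac12$. By induction it holds for all $k<n$.

iv) Take $k=n-1$, so that $\kappa=\alpha$. At $\alpha=\frac23$ the first two members of Eq.~(\ref{alpha}) are $\frac9{16}$ and $\frac58$. The first is decreasing and the second is increasing, so $\alpha<\frac23$. Concavity of $Q_\alpha$ on $[-\alpha,1]$ gives
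\[
\frac1{|\psi'(\alpha)|}\ge\frac{2\alpha}{1+\alpha}\cdot\frac{1-\alpha}{\alpha^2}+\frac{1-\alpha}{1+\alpha}\cdot\frac{2\alpha}{1-\alpha^2}=\frac2{\alpha(1+\alpha)^2}.
\]
The multiplier of $f_{(n-1)}$ at this fixed point has modulus
\[
2\alpha/|\psi'(\alpha)|\ge4/(1+\alpha)^2>36/25,
\]
and $\mu$ is its square. $\Box$

\subsection{Absence of exact self-similarity}

The next lemma will give $\sigma_n>0$. Its proof is $2$-adic, in the spirit of Gleason's proof that centres are simple roots \cite{Orsay}.

\medskip\noindent\textbf{Lemma 2}.- \emph{For at least one of the words $w'=-+$ and $w'=-++$, we have $M_n(w')\ne M_{n+1}(w')$.}

\medskip\noindent Proof. Extend the $2$-adic absolute value $|\cdot|_2$ to the algebraic numbers. The number $c(b_n)$ is a root of $f^{3\cdot2^n}(0)-f^{2\cdot2^n}(0)$, a monic integer polynomial in $c$. So it is an algebraic integer, and so are all periodic points of $f=f_{b_n}$. The same holds for $b_{n+1}$.

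Suppose that two distinct periodic points satisfy $|x-x'|_2<1$. Then $|x+x'|_2=|x-x'+2x'|_2<1$, so $|f(x)-f(x')|_2<|x-x'|_2$. Iterating over a common period gives a contradiction. Hence at most one periodic point has $|x|_2<1$.

The two words give different cycles of $f_{b_n}$, so one of these cycles consists of $2$-adic units. Let $w'$ be its word and $l$ the length of $w'$. Since $f'(x)=2x$,
\[
|M_n(w')|_2=2^{-l2^n},\qquad|M_{n+1}(w')|_2\le2^{-l2^{n+1}}.\qquad\Box
\]

\section{Symbolic sequences}

For a word $w$ of length $q$ put
\[
s_i=1+y_i,\qquad v_i=h^{-1}(y_i),\qquad K=\sqrt{\log q},
\]
with indices taken modulo $q$. The $v_i$ form an orbit of the tent map and do not depend on $n$. Note that $e^K=q^{o(1)}$.

We call $w$ \emph{regular} if $s_i>s_1$ for $2\le i\le q$ and
\begin{equation}
K^{-1}\le q^\nu s_1\le K,\qquad\sum_{i=2}^q\frac{s_1}{s_i-s_1}\le K.\label{reg}
\end{equation}
For a regular word, $s_i\ge(1+1/K)s_1$ when $i\ne1$, and $1\le\Pi_n(w)\le e^K$.

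\medskip\noindent\textbf{Lemma 3}.- \emph{Let $w$ be uniform in $\{+,-\}^q$. As $q\to\infty$, the points $qv_1,\dots,qv_q$ converge to a Poisson process of rate $1$ on $[0,\infty)$. With probability tending to $1$, some rotation of $w$ is regular.}

\medskip\noindent Proof.

i) Let $m=\lceil2\log_2q\rceil$. The letters $w_i\dots w_{i+m-1}$ determine a dyadic interval of length $2^{-m}$ containing $v_i$. Let $v_i'$ be its right endpoint, so that $|qv_i-qv_i'|\le1/q$.

Let $U\subset[0,A]$ be a finite union of intervals. The event $qv_i'\in U$ has probability $|U|/q+O(q^{-2})$. It is independent of the family of such events at cyclic distance at least $m$. It forces the block $-+\dots+$ of length $\lfloor\log_2(q/A)\rfloor$ to start at place $i$. Two such blocks cannot overlap, so any two of the events occur together with probability $O(q^{-2})$.

The Chen-Stein bound \cite[Theorem 1]{AGG} shows that the number of events that occur is within $O(m/q)$, in total variation, of a Poisson variable with the same mean. The means and the void probabilities thus converge to those of the Poisson process. This implies convergence of the point processes \cite[Chapter 16]{K}.

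Each $v_i$ is within $2^{-q}$ of a uniform variable, and $\nu>1$ by Lemma 1. So for fixed $A>0$ and large $q$,
\begin{equation}
\mathbb E\sum_{i:\,qv_i\ge A}(qv_i)^{-\nu}\le CA^{1-\nu}.\label{tail}
\end{equation}

ii) The function $s(v)=1+h(v)=1-h(1-v)$ satisfies $s(2v)=1-G(1-s(v))$ for $v\le\frac12$. Linearize $G$ at $1$. We get $s(v)\sim k(v)$ as $v\to0$, where $k$ is continuous, strictly increasing, and satisfies $k(2v)=\mu k(v)$. Hence
\begin{equation}
C^{-1}v^\nu\le s(v)\le Cv^\nu,\qquad\liminf_{v\to0}\frac{s((1+\varepsilon)v)}{s(v)}>1\quad(\varepsilon>0).\label{scale}
\end{equation}

iii) Rotate $w$ so that $v_1$ is the smallest point. Consider the event that $A^{-1}\le qv_1\le A$ and $v_i\ge(1+1/A)v_1$ for all $i\ne1$. By i), its probability is as close to $1$ as we wish if $A$, and then $q$, are large.

On this event, Eq.~(\ref{scale}) bounds $q^\nu s_1$ above and below by positive constants. It also bounds the sum in Eq.~(\ref{reg}) by $C_A\sum_{qv_i\ge1/A}(qv_i)^{-\nu}$, which has bounded mean by Eq.~(\ref{tail}). Since $K\to\infty$, the lemma follows. $\Box$

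\medskip
The errors in the next section are measured by
\[
B_i=s_1\sum_{k=i+1}^{q+1}\lambda^{i-k}s_k^{-1/2},\qquad1\le i\le q.
\]

\noindent\textbf{Lemma 4}.- \emph{For a regular word, $B_i\le Cq^{-\gamma}\sqrt{s_i}$ and $\sum_iB_i\le Cq^{-\gamma}$.}

\medskip\noindent Proof. Since $s_k\ge s_1$, we always have $B_i\le C\sqrt{s_1}$. If $s_i\ge\sqrt{s_1}$, this gives $B_i\le Cs_1^{1/4}\sqrt{s_i}$.

Otherwise $y_i$ is within $\sqrt{s_1}$ of $-1$, which is mapped to the fixed point $1$. As $G$ is Lipschitz, the points $y_{i+1},\dots,y_{i+m}$ are positive for some $m\ge\gamma\log q$. Thus
\[
B_i\le Cs_1+C\lambda^{-m}\sqrt{s_1}\le Cq^{-\gamma}\sqrt{s_i}.
\]

Finally, the Cauchy-Schwarz inequality gives
\[
\sum_iB_i\le Cs_1\sum_{k=1}^qs_k^{-1/2}\le C\sqrt{qs_1}\Bigl(\sum_{k=1}^q\frac{s_1}{s_k}\Bigr)^{1/2}\le CKq^{(1-\nu)/2},
\]
and $\nu>1$. $\Box$

\section{Bifurcation rigidity and the length of a window}

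\noindent\textbf{Proposition 2}.- \emph{For large $q$, every regular word of length $q$ is attached to a period-$q$ window, and Eqs.~(\ref{length}) and (\ref{rigid}) hold for that word and window.}

\medskip
The proof fills this section. We deform the orbit $y_i$ into a supercycle, compute the derivative along it, and then study the return map.

For small $t>0$ and $|x|<1$, write $x'=F_t(x)$. Since $g_t'=g_0'\,(1+O(t))$, integration from $0$ and from $1$ gives
\[
1+G(x)=(1+x'-t)(1+O(t)),\qquad1-G(x)=(1-x')(1+O(t)).
\]
Together with Eq.~(\ref{phi}), these imply
\begin{equation}
F_t'(x)^2=e^{2\varphi(x)}\,\frac{1-x'^2}{1-x^2}\Bigl(1-\frac t{1+x'}\Bigr)(1+O(t)).\label{der}
\end{equation}
For $A,B\in[0,\pi]$ we have $|\cos A-\cos B|\ge\pi^{-1}|A-B|\sin A$. Since $|G(x)-x'|\le Ct(1-x')$, it follows that
\begin{equation}
|T(\hat x)-\widehat{x'}|\le\frac{Ct}{\sqrt{1+x'}}.\label{jump}
\end{equation}

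\subsection{The supercycle}

Let $w$ be regular and let $|t/s_1-1|\le K^{-2}$. Define, going backwards,
\[
x_q=0,\qquad x_i=w_i\sqrt{g_t^{-1}(x_{i+1})}\quad(i=q-1,\dots,1).
\]
We claim that all these points are defined and that
\begin{equation}
|\hat x_i-\hat y_i|\le CB_i,\qquad1+x_i=s_i(1+O(q^{-\gamma})).\label{shadow}
\end{equation}

Suppose that for all $k$ with $i<k\le q$ the point $x_k$ is defined and $1+x_k>\max(t,s_k/2)$. Then $x_i$ is defined. Let $\Theta_k$ be the inverse branch of $T^{k-i}$ with itinerary $w_i\dots w_{k-1}$. Since $\Theta_k(T(\hat x_{k-1}))=\Theta_{k-1}(\hat x_{k-1})$, we have
\[
\hat x_i-\hat y_i=\sum_{k=i+1}^q\bigl(\Theta_k(T(\hat x_{k-1}))-\Theta_k(\hat x_k)\bigr)+\Theta_q(\hat x_q)-\Theta_q(\hat y_q).
\]
By Eqs.~(\ref{exp}) and (\ref{jump}), the $k$-th summand has modulus at most $C\lambda^{i-k}s_1s_k^{-1/2}$. Also $|\hat x_q-\hat y_q|\le C|y_q|\le C\sqrt{s_1}$, so the last difference is bounded by a constant times the term $k=q+1$ of $B_i$.

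This proves the first estimate in Eq.~(\ref{shadow}), with $C$ independent of $i$. The second follows from Lemma 4, because $\sqrt{1+x}=\sqrt2\sin(\hat x/2)$. For $i\ge2$ we have $s_i\ge(1+1/K)s_1$. So for large $q$,
\begin{equation}
1+x_i>s_i/2,\qquad1+x_i-t\ge s_1/(2K),\label{gap}
\end{equation}
and the induction continues.

The point $x_1$ depends continuously on $t$. By Eq.~(\ref{shadow}), $1+x_1-t$ has opposite signs at the two ends of the allowed interval. We now fix $t$ with
\begin{equation}
x_1=-1+t,\qquad t=s_1(1+O(q^{-\gamma})).\label{t}
\end{equation}
Then $0\mapsto x_1\mapsto\dots\mapsto x_q=0$ under $F_t$. By Eq.~(\ref{gap}), $x_i\ne0$ for $0<i<q$. So this is a supercycle of exact period $q$ with signs $w_1\dots w_{q-1}$. Its parameter is the centre $r_n$ of $W_n$, where $W$ is the window to which $w$ is attached.

\subsection{The derivative along the supercycle}

Put $D_k=F_t'(x_1)\cdots F_t'(x_k)$, $D_0=1$, $\Lambda=D_{q-1}$ and $a=g_t'(0)$. Multiply Eq.~(\ref{der}) along the orbit. Three errors appear.

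i) The factors $1+O(t)$ contribute $1+O(qt)=1+O(q^{-\gamma})$, since $\nu>1$.

ii) Replacing $\varphi(x_i)$ by $\varphi(y_i)$ changes the exponent by $O(\sum_iB_i)=O(q^{-\gamma})$.

iii) By Eqs.~(\ref{shadow}) and (\ref{t}), for $i\ge2$,
\[
1-\frac t{1+x_i}=\Bigl(1-\frac{s_1}{s_i}\Bigr)\Bigl(1+O\Bigl(q^{-\gamma}\frac{s_1}{s_i-s_1}\Bigr)\Bigr).
\]
These relative errors add up to $O(Kq^{-\gamma})$ by Eq.~(\ref{reg}).

Hence, uniformly for $1\le k<q$,
\begin{equation}
D_k^2=\frac{1-x_{k+1}^2}{2t}\exp\Bigl(2\sum_{i=1}^k\varphi(y_i)\Bigr)\prod_{i=2}^{k+1}\Bigl(1-\frac{s_1}{s_i}\Bigr)(1+O(q^{-\gamma})).\label{Dk}
\end{equation}
Take $k=q-1$. Using $e^{2\varphi(y_q)}=2a(1+O(\sqrt t))$ and Eq.~(\ref{birk}), we obtain
\begin{equation}
a\Lambda^2=\frac{M_n(w)^2}{4t\,\Pi_n(w)}(1+O(q^{-\gamma})).\label{Lambda}
\end{equation}

The product in Eq.~(\ref{Dk}) lies in $[e^{-K},1]$. So Eqs.~(\ref{exp}), (\ref{gap}) and (\ref{Dk}) give
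\begin{equation}
|\Lambda|\ge q^{-C}\lambda^q,\qquad|D_k|\le q^C|\Lambda|,\qquad|F_t'(x_k)|\ge q^{-C}\quad(1\le k<q).\label{rough}
\end{equation}
Moreover $1-x_k^2\le C(1-x_{k+1})$. Eq.~(\ref{Dk}) and Lemma 4 then give
\begin{equation}
\sum_{k=1}^{q-1}\frac{1-x_k^2}{|D_k|}\le Ce^{K/2}\sum_{k=1}^{q-1}\lambda^{-k}\sqrt{\frac{s_1}{s_{k+1}}}\le\frac{Ce^{K/2}B_1}{\sqrt{s_1}}=O(q^{-\gamma}).\label{sum}
\end{equation}
Since $F_t(\pm1)=1$ for all $t$, we have $|\partial_tF_t(x)|\le C(1-x^2)$. Therefore
\begin{equation}
Z:=1+\sum_{k=1}^{q-1}\frac{\partial_tF_t(x_k)}{D_k}=1+O(q^{-\gamma}).\label{Z}
\end{equation}

\subsection{The return map}

We use the rescaling of \cite{EE,Y}. The estimates above control its error.

Let $x,u$ be complex, with $|x|\le C_0/|\Lambda|$ and $|u|\le C_0/\Lambda^2$ for a large fixed $C_0$. Put $\Delta_k=F_{t+u}^k(x)-x_k$. Then $\Delta_1=ax^2+u+O(\Lambda^{-4})$. While $|\Delta_k|\le1$,
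\[
\Delta_{k+1}=F_t'(x_k)\Delta_k+u\,\partial_tF_t(x_k)+O\bigl(|\Delta_k|^2+|u\Delta_k|+|u|^2(1-x_k^2)\bigr).
\]
Divide by $D_k$. As long as $|\Delta_k/D_{k-1}|\le C_1\Lambda^{-2}$, Eqs.~(\ref{rough}) and (\ref{sum}) give $|\Delta_k|\le1$ and
\[
\frac{\Delta_{k+1}}{D_k}=\frac{\Delta_k}{D_{k-1}}+u\,\frac{\partial_tF_t(x_k)}{D_k}+O(q^C|\Lambda|^{-3}).
\]
The moduli of the middle terms add up to $o(|u|)$ by Eq.~(\ref{sum}). The last terms add up to $o(\Lambda^{-2})$. So, if $C_1$ is large compared with $C_0$, the assumed bound persists up to $k=q$. We conclude that
\[
F_{t+u}^q(x)=\Lambda(ax^2+Zu)+O(q^C\Lambda^{-2}).
\]
In the variables $z=a\Lambda x$ and $\chi=aZ\Lambda^2u$, the return map is
\[
z\mapsto z^2+\chi+e(\chi,z),\qquad|\chi|<4,\quad|z|<6.
\]
The function $e$ is holomorphic and even in $z$, and $|e|\le\varepsilon:=q^C/|\Lambda|$. This bound is exponentially small in $q$.

For $|\zeta|<1/(10\varepsilon)$ consider the maps $z^2+\chi+\zeta e(\chi,z)$. Restricted to the preimage of the disc $|z|<20$, they form a holomorphic family of quadratic-like maps. The critical point escapes when $|\chi|\ge3$. The critical value winds once around $0$ as $\chi$ runs over $|\chi|=3.5$.

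We apply two theorems of Douady and Hubbard \cite{DH}. Under these conditions, for each $\zeta$ the straightening is a homeomorphism from the connectedness locus onto the Mandelbrot set. Also, the pairs $(\zeta,\chi)$ with a given straightening form an analytic set. So the hybrid class of $f_\rho$ occurs at exactly one point $\chi(\zeta,\rho)$, which is holomorphic in $\zeta$ and has modulus less than $3$. Since $\chi(0,\rho)=c(\rho)$, the Schwarz lemma gives
\[
\chi(1,\rho)=c(\rho)+O(\varepsilon)
\]
uniformly in $\rho$.

For $\zeta=1$ the connectedness locus is the Mandelbrot copy centred at $r_n$. Thus $\tau_{W_n}(\rho)$ corresponds to
\begin{equation}
u=\frac{c(\rho)+O(\varepsilon)}{aZ\Lambda^2}.\label{u}
\end{equation}
On the window, $dr/dt$ is constant up to a factor $1+O(\Lambda^{-2})$. Also $c(1)-c(\rho)=(\rho-1)^2/4$. This proves Eq.~(\ref{rigid}).

Finally, $|dr/dt|=(b_n-r_n)t^{-1}(1+O(t))$. By Eqs.~(\ref{Z}) and (\ref{u}),
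\[
L_n=\frac{b_n-r_n}{t}\cdot\frac{9}{4a\Lambda^2}\,(1+O(q^{-\gamma})).
\]
Substituting Eq.~(\ref{Lambda}) gives Eq.~(\ref{length}). $\Box$

\section{Scaling of almost all windows}

\subsection{From words to windows: Theorem 3}

A regular word has $q$ distinct rotations, and no other rotation of it is regular. By Lemma 3 there are $(1-o(1))2^q/q$ regular words. By Proposition 2 they are all among the $2N_q$ words attached to windows. By Eq.~(\ref{count}), $2N_q=(1+o(1))2^q/q$. Hence both words of almost every window are regular, and Theorem 3 is proved.

The same count shows that two random words have laws at total variation distance $o(1)$. The first is a random window with a random last letter. The second is a uniform word, rotated so that $v_1$ is smallest. We may therefore prove limit laws for uniform words.

\subsection{The quotient of consecutive lengths: Theorems 2 and 1}

Let $w$ be regular for both $n$ and $n+1$, as almost all attached words are. Eqs.~(\ref{length}), (\ref{birk}), (\ref{reg}) and (\ref{t}) give
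\begin{equation}
\log\frac{L_n}{L_{n+1}}=S_q\Psi(w)+O(\log q),\qquad\Psi=2(\Phi_{n+1}-\Phi_n).\label{quot}
\end{equation}
The sum $S_q\Psi(w)$ is invariant under rotation of $w$. Since $\Psi$ is H\"older, it differs by $O(1)$ from the Birkhoff sum along any infinite sequence beginning with $w$.

Let $m_n$ be the mean of $\Psi$ under the Bernoulli measure $(\frac12,\frac12)$. The central limit theorem for H\"older functions \cite[Chapter 4]{PP} gives
\[
(S_q\Psi-m_nq)/\sqrt q\Rightarrow N(0,\sigma_n^2).
\]
It also says that $\sigma_n=0$ exactly when $\Psi-m_n$ is a coboundary.

Suppose that $\sigma_n=0$. Then $S_q\Psi(w)=m_nq$ for every word. Eq.~(\ref{press}), for $n$ and for $n+1$, forces $m_n=0$. So $M_n=M_{n+1}$ on both words of Lemma 2, a contradiction. Hence $\sigma_n>0$.

The limit law is continuous, so any fixed bounded interval of values of $\log(L_n/L_{n+1})$ has probability tending to $0$. The bound $|m_n|\le C\theta^n$ follows from Eq.~(\ref{unif}).

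For $n=0$ we have $\Phi_0=\log2$. By Eq.~(\ref{press}), the pressure of $-\Phi_1$ is zero. The variational principle shows that the Bernoulli mean of $\Phi_1$ is at least $\log2$. Equality holds only if $\Phi_1$ is cohomologous to a constant \cite[Chapter 3]{PP}, which $\sigma_0>0$ excludes. Thus $m_0>0$, and Theorem 2 is proved.

It remains to prove the lower bound in Theorem 1. Take $w'$ from Lemma 2, of length $l$, and let $k=\lceil\log_2q\rceil$. Form the word of length $q$
\[
w=-\,\underbrace{+\dots+}_{k}\,-\,w'w'\dots w'\,-\dots-,
\]
with fewer than $l$ minus signs at the end. Then $2^{-k-2}\le v_1\le2^{-k-1}$. All other runs of plus signs have length at most $2$, so $v_i\ge\frac1{16}$ for $i\ne1$.

By Eq.~(\ref{scale}), $s_1$ is of order $q^{-\nu}$ and the sum in Eq.~(\ref{reg}) is $O(q^{1-\nu})$. So for large $q$ the word is regular for both $n$ and $n+1$. Eq.~(\ref{quot}) and H\"older continuity give
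\[
\log\frac{L_n}{L_{n+1}}=\frac{2q}{l}\log\frac{M_{n+1}(w')}{M_n(w')}+O(\log q).
\]
The coefficient of $q$ is not zero, which completes Theorem 1.

\subsection{The first window of the cascade: Theorem 4}

For $n=0$ we have $t=(4-r)/2$, $h(v)=-\cos\pi v$, $\nu=2$ and $M_0=2^q$. By Eqs.~(\ref{t}) and (\ref{length}), a regular word satisfies
\[
q^2(4-r_0)\sim\pi^2(qv_1)^2,\qquad q^24^qL_0\sim9\pi^2(qv_1)^2\prod_{i=2}^q\Bigl(1-\frac{1-\cos\pi v_1}{1-\cos\pi v_i}\Bigr)^{-1}.
\]
Fix $A$. By Lemma 3, $qv_1$ and the part of the product with $qv_i\le A$ converge jointly to $E_1$ and $\prod_{k\ge2,\,E_k\le A}(1-E_1^2/E_k^2)^{-1}$. When $qv_1\le A/2$, the logarithm of the remaining part is at most
\[
C(qv_1)^2\sum_{qv_i>A}(qv_i)^{-2}.
\]
By Eq.~(\ref{tail}), this is small in probability when $A$ and then $q$ are large. The infinite product converges almost surely because $E_k/k\to1$. This proves the limit law.

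Given $E_1=x$, the other points form a Poisson process on $(x,\infty)$. Its exponential formula gives
\[
\mathbb EX^p=\int_0^\infty x^{2p}e^{-xI(p)}dx,\qquad I(p)=1+\int_1^\infty\bigl(1-(1-y^{-2})^{-p}\bigr)dy .
\]
Substitute $z=y^{-2}$. The integral $\int_0^1z^{b-1}(1-(1-z)^{-p})\,dz$ is analytic for $b>-1$. It equals $1/b-\Gamma(b)\Gamma(1-p)/\Gamma(1+b-p)$ for $b>0$, and hence also at $b=-\frac12$. Therefore
\[
I(p)=\sqrt\pi\,\Gamma(1-p)/\Gamma(\tfrac12-p),
\]
which is positive for $p<\frac12$. The formula for $\mathbb EX^p$ follows.

\subsection{Extension to non-canonical windows}

Fix a window $J$ of period $j$. The cascades inside it are $\tau_J\tau^n(W)$, and their band-merging points are $\tau_J(b_n)$.

\medskip\noindent\textbf{Proposition 3}.- \emph{For these cascades, Eq.~(\ref{unif}) holds for all $n$, with $C$ depending on $J$. The lower bound of Theorem 1, the limit law of Theorem 2 and Theorem 3 hold for all $n\ge n_0(J)$, with $G_n$ replaced by the return map at $\tau_J(b_n)$.}

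\medskip\noindent Proof. By \cite[Sections 5 and 7]{L99}, the period-$j$ renormalizations of $f_r$ form a curve transverse to the hybrid class of $f_*$ at $\tau_J(r_\infty)$. Also $\tau_J$ has a nonzero derivative at $r_\infty$. Section 3 applies to this curve, with $\tau_J'(r_\infty)H$ in place of $H$. This gives Eq.~(\ref{unif}).

Sections 4 to 7.2 apply with $j2^n$ in place of $2^n$, apart from Lemma 1 and the sign of $m_0$. From Lemma 1 only $\mu>2$ is used.

Take $\rho=\tau^{N+i}(4)$ in the proof of Proposition 1. For the new curve and for the canonical one, the renormalized maps in the class of $f_\rho$ converge to the same map $(h_\rho(0),0)$. The number $\mu$ is the multiplier of a repelling cycle of fixed combinatorial type of these maps. So the two values of $\mu$ differ by $o(1)$ as $n\to\infty$. Lemma 1 gives $\mu>2$ for $n\ge n_0(J)$. $\Box$

\section{Conclusion}

The relation $L_n/L_{n+1}=\delta$ depends on the order in which the step $n$ and the basic period $q$ grow. It holds in the limit for all cascades at once when $q=o(\theta^{-n})$. At any fixed step it fails for almost all cascades of large basic period, and the quotient is asymptotically lognormal. The inner structure of almost every window is nevertheless that of the canonical diagram, up to an exponentially small error.

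The reason is Eq.~(\ref{length}). Most windows crowd near a band-merging point, and their lengths are set by the multipliers of the map at that point. Two consecutive band-merging maps never have all their multipliers in common, and a long orbit amplifies the difference.

We have not found the best value of $\theta$, nor the rate at which $\varepsilon_n$ and $\sigma_n$ decrease. The exact position of the crossover between the two regimes therefore remains open. We have also treated only maps with a quadratic maximum.

\end{document}
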